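\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Hh}{\widehat H^s}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fractional harmonic maps and entropy]{Global regularity of fractional harmonic maps by an entropy argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the volume estimates of He, Xiang and Zheng for the quantitative singular strata of stationary fractional harmonic maps, and of the resulting global regularity estimates. The volume of a set is bounded by the entropy of its heat flow, and the second derivative of this entropy is controlled by the monotonicity formula. The proof uses no covering argument, no induction on scales and no Reifenberg theorem, and it gives the sharp exponents.
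\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
The study of fractional harmonic maps began with Da Lio and Rivi\`ere \cite{DR}. We work in the setting of Millot and Sire \cite{MS} and Millot, Pegon and Schikorra \cite{MPS}. Fix $s\in(0,1)$ and a closed submanifold $N\subset\R^d$, $d\ge2$. For a bounded open set $\Omega\subset\R^m$ put
\[
\mathcal E_s(u,\Omega)=\frac{\gamma_{m,s}}4\iint_{(\R^m\times\R^m)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{m+2s}}\,dx\,dy,
\]
where $\gamma_{m,s}>0$ is the usual normalizing constant. The maps $u\in L^2_{\rm loc}(\R^m,\R^d)$ of finite energy form the space $\Hh(\Omega,\R^d)$. Those with values in $N$ a.e.\ in $\R^m$ form $\Hh(\Omega,N)$, and we write $\Hh_\Lambda(\Omega,N)$ if moreover $\mathcal E_s(u,\Omega)<\Lambda$.

A map $u\in\Hh(\Omega,N)$ is a \emph{stationary} $s$-harmonic map if it is critical for $\mathcal E_s(\cdot,\Omega)$ under both target and domain variations compactly supported in $\Omega$. It is \emph{minimizing} if no $N$-valued perturbation compactly supported in $\Omega$ lowers its energy. Minimizing maps are stationary. The set $\sing(u)$ consists of the points of $\Omega$ having no neighborhood in which $u$ is continuous.

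For $N=\Sph^{d-1}$ and $m\ge2$ we consider two hypotheses.
\begin{itemize}
\item[$(H_2)$] Either $s>1/2$ and $u$ is stationary, or $s\le1/2$ and $u$ is minimizing.
\item[$(H_3)$] $s=1/2$, $d\ge3$ and $u$ is minimizing.
\end{itemize}
The qualitative regularity theory gives the following.

\begin{theorem}[{\cite[Theorems 1.2, 1.3]{MPS}, \cite[Theorem 1.3]{MP}}]\label{thm:known}
Let $\ell\in\{2,3\}$ and let $u$ satisfy $(H_\ell)$. Then $u$ is smooth in $\Omega\setminus\sing(u)$, and $\sing(u)$ has Hausdorff dimension at most $m-\ell$. It is empty if $m<\ell$.
\end{theorem}

He, Xiang and Zheng \cite{HXZ1} obtained uniform quantitative versions of this theorem by the method of Cheeger and Naber \cite{CN}; an abstract form of that method is in \cite{FMS}. It combines quantitative rigidity and cone splitting with a sorting of points by their good and bad scales and an inductive covering, and it loses an arbitrarily small power of the radius. In \cite{HXZ2} the same authors removed the loss for sphere targets and $s\ne1/2$, and proved rectifiability of the strata; they refer to a companion paper for $s=1/2$. That proof uses the Reifenberg theorems and the finer coverings of Naber and Valtorta \cite{NV}. A different treatment of the discrete Reifenberg theorem is given in \cite{Mi}.

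\subsection{Main results}
We prove the main results of \cite{HXZ1} by a direct argument. Write $D_r(x)$ for the open ball in $\R^m$, $D_r=D_r(0)$, and $T_r(A)$ for the open $r$-neighborhood of $A\subset\R^m$. The regularity scale of $u$ is
\[
r_u(x)=\max\{r\in[0,1]: u\text{ is Lipschitz in }D_r(x)\text{ and } r|\nabla u|\le1\text{ there}\},
\]
and $\mathcal B_r(u)=\{x\in D_4:r_u(x)<r\}$.

\begin{theorem}[Integrability]\label{thm:int}
Let $m\ge2$, $\ell\in\{2,3\}$, and let $u\in\Hh_\Lambda(D_4,\Sph^{d-1})$ satisfy $(H_\ell)$. Then for $1\le p<\ell$,
\[
\int_{D_1}|\nabla u|^p\le\int_{D_1}r_u^{-p}\le C(m,s,d,\Lambda,p).
\]
\end{theorem}

This is a consequence of a bound on the set where the regularity scale is small.

\begin{theorem}[Regularity scale]\label{thm:scale}
Under the same hypotheses,
\[
\Vol\big(T_r(\mathcal B_r(u))\cap D_1\big)\le C(m,s,d,\Lambda)\,r^{\ell}\qquad\text{for }0<r<1.
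\]
In particular, compact subsets of $\sing(u)$ have Minkowski dimension at most $m-\ell$.
\end{theorem}

The central result concerns the strata $\mathcal S^k_{\eta,r}(u)$ of Definition \ref{def:strata}, and allows any target.

\begin{theorem}[Volume of the strata]\label{thm:vol}
Let $s\in(0,1)$, $m>2s$, $k\in\{0,\dots,m-1\}$ and $\eta>0$. Every stationary $s$-harmonic map $u\in\Hh_\Lambda(D_4,N)$ satisfies
\[
\Vol\big(T_r(\mathcal S^k_{\eta,r}(u))\cap D_1\big)\le C(m,s,N,\Lambda,\eta)\,r^{m-k}\qquad\text{for }0<r<1.
\]
\end{theorem}

These statements contain \cite[Theorems 1.5--1.8]{HXZ1}, where the powers are $r^{\ell-\eta}$ and $r^{m-k-\eta}$. As noted above, sharp powers for spheres already appear in \cite{HXZ2}. Our contribution is the proof, and we do not address rectifiability.

The idea is to run the heat flow from the uniform probability measure on the set $A$ to be measured. The entropy of the flow is always at least $\log\Vol(A)$. Its second derivative in time is expressed by the covariance matrices of Gaussian localizations of the measure. Taylor's formula then gives $\Vol(A)\le Cr^{m-k}$, provided that the $(k+1)$-st eigenvalues of these matrices are integrable over scales (Lemma \ref{lem:entropy}). The monotonicity formula gives this integrability wherever $u$ is not almost invariant along a $(k+1)$-plane (Proposition \ref{prop:vol}). One blow-up lemma verifies this last condition for both $\mathcal S^k_{\eta,r}(u)$ and $\mathcal B_r(u)$.

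Several ingredients come from earlier work. The formulas for the derivatives of the entropy are classical \cite{St,BE,Vi}, and we rederive them. Their expression by covariances is familiar in information theory \cite{GSV,PP}, where it has been related to dimension \cite{WV}, and in stochastic localization \cite{El}. Bounding a covariance eigenvalue by the energy drop is the idea behind the $L^2$-approximation theorem of \cite[Section 7]{NV}. Lemma \ref{lem:entropy} resembles the exponential length bound of Bishop and Jones \cite{BJ}. The blow-up is of a standard kind, and it spreads symmetry by unique continuation as in \cite{HXZ1}. We know of no earlier use of the entropy formulas to estimate singular strata.

\medskip
\noindent{\bf Notation.} Points of $\R^{m+1}_+=\R^m\times(0,\infty)$ are written $\by=(y,z)$. For $x\in\R^m$ we put $\bx=(x,0)$, and $B_r^+(\bx)$ is the upper half ball, with $B_r^+=B_r^+(\mathbf 0)$. We write $u_{x,\rho}(y)=u(x+\rho y)$. For a subspace $L\subset\R^m$ with orthonormal basis $(e_i)$, we put $|\nabla_Lv|^2=\sum_i|\partial_{e_i}v|^2$. Unless otherwise indicated, $C$ depends only on $m,s,N,\Lambda$.

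\section{Extension and monotonicity}

The Caffarelli--Silvestre extension \cite{CS} of $u\in L^\infty(\R^m,\R^d)$ is
\[
u^e(y,z)=c_{m,s}\int_{\R^m}\frac{z^{2s}\,u(x)}{(|x-y|^2+z^2)^{(m+2s)/2}}\,dx,
\]
where the kernel has mass one. It solves $\operatorname{div}(z^{1-2s}\nabla u^e)=0$, so it is real analytic in $\R^{m+1}_+$. The formula shows that extension commutes with translations and dilations, that $u^e(\cdot,z)\to u$ a.e.\ as $z\to0$, and that
\begin{equation}\label{eq:grad}
|u^e|+z|\nabla u^e|\le C\|u\|_{L^\infty}.
\end{equation}
It also shows that if $u_i\to u$ weakly$^*$ in $L^\infty$, then $u_i^e\to u^e$ and $\nabla u_i^e\to\nabla u^e$ pointwise.

With the normalizing constant $\delta_s>0$ of \cite{MPS}, set
\begin{gather*}
\mathbf E_s(v,G)=\frac{\delta_s}2\int_Gz^{1-2s}|\nabla v|^2\,d\by,\qquad
\Theta_u(x,\rho)=\rho^{2s-m}\,\mathbf E_s(u^e,B_\rho^+(\bx)),\\
R_xu(\by)=(\by-\bx)\cdot\nabla u^e(\by).
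\end{gather*}
Theorem \ref{thm:vol} needs only the following three facts from \cite[Section 2.3, Lemma 2.9 and Proposition 2.17]{MPS}. For $u\in\Hh(\Omega,N)$ we have the trace and extension inequalities
\begin{align}
[u]^2_{H^s(D_\rho(x))}&\le C\,\mathbf E_s(u^e,B^+_{2\rho}(\bx)),\label{eq:trace}\\
\mathbf E_s(u^e,B_\rho^+(\bx))&\le C\,\mathcal E_s(u,D_{2\rho}(x))\label{eq:ext}
\end{align}
whenever $D_{3\rho}(x)\subset\Omega$. If $u$ is stationary and $0<\sigma<\rho<\dist(x,\Omega^c)$, then
\begin{equation}\label{eq:mono}
\Theta_u(x,\rho)-\Theta_u(x,\sigma)=\delta_s\int_{B_\rho^+(\bx)\setminus B_\sigma^+(\bx)}\frac{z^{1-2s}|R_xu|^2}{|\by-\bx|^{m+2-2s}}\,d\by .
\end{equation}

We measure the failure of homogeneity, and of invariance along a $j$-plane, by
\begin{align*}
W_u(x,\rho)&=\int_{\{\rho<z<2\rho\}}\frac{z^2|R_xu|^2}{|\by-\bx|^{m+3}}\,d\by,\\
G^j_u(x,\rho)&=\min_{\dim L=j}\ \rho^{1-m}\int_{Q_\rho(x)}|\nabla_Lu^e|^2\,d\by,\qquad Q_\rho(x)=D_\rho(x)\times(\rho,2\rho).
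\end{align*}
Both are scale invariant: their values for $u_{x,\rho}$ at $(0,\tau)$ equal their values for $u$ at $(x,\tau\rho)$.

\begin{lemma}\label{lem:basic}
If $u\in\Hh_\Lambda(D_4,N)$ is stationary and $x\in D_2$, then
\begin{gather}
\int_0^{1/2}W_u(x,\rho)\,\frac{d\rho}\rho\le C,\label{eq:dini}\\
\mathcal E_s(u_{x,\sigma},D_R)\le CR^{m-2s}\qquad\text{whenever }8R\sigma\le1.\label{eq:morrey}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:ext} and \eqref{eq:mono}, $\Theta_u(x,\rho)\le C$ for $\rho\le1/2$. By Fubini's theorem, the left side of \eqref{eq:dini} is at most the integral of $z^2|R_xu|^2|\by-\bx|^{-m-3}$ over $\{0<z<1\}$. In $B^+_{1/2}(\bx)$ this integrand is at most the one in \eqref{eq:mono}, because $z\le|\by-\bx|$. On the rest of the slab it is at most $C|\by-\bx|^{-m-1}$ by \eqref{eq:grad}, and this is integrable there.

For \eqref{eq:morrey}, inequality \eqref{eq:trace} bounds the contribution of $D_{2R}\times D_{2R}$ by $CR^{m-2s}\Theta_u(x,4R\sigma)$. Since $u$ is bounded, $D_R\times D_{2R}^c$ contributes at most $CR^{m-2s}$.
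\end{proof}

For Theorems \ref{thm:int} and \ref{thm:scale} we also use small energy regularity and compactness.

\begin{theorem}[{\cite[Theorems 5.1 and 7.1--7.3]{MPS}}]\label{thm:MPS}
Let $m\ge2$ and $N=\Sph^{d-1}$.
\begin{enumerate}
\item There are $\varepsilon,\kappa\in(0,1)$, depending on $m,s$, such that $r_w(0)\ge\kappa$ for every stationary $w\in\Hh(D_4,N)$ with $\Theta_w(0,1)\le\varepsilon$.
\item Suppose that $w_i$ satisfy $(H_\ell)$ in $D_4$, that $\sup_i\mathcal E_s(w_i,D_4)<\infty$, and that $w_i\to h$ a.e.\ in $\R^m$. Then $h$ satisfies $(H_\ell)$ in $D_4$ and $\mathbf E_s(w_i^e-h^e,B_1^+)\to0$.
\end{enumerate}
\end{theorem}

\section{Entropy and volume estimates}

We use the strata of \cite{HXZ1}. Fix once and for all $1<\gamma_0<\min\{1/(1-s),2\}$.

\begin{definition}\label{def:strata}
A map $h:\R^m\to\R^d$ is \emph{$j$-symmetric} if $h(\lambda y)=h(y)$ for all $\lambda>0$ and $h$ is invariant under translations along some $j$-dimensional subspace. A map $u\in\Hh(D_4,N)$ is \emph{$(j,\eta)$-symmetric} on $D_\rho(x)\Subset D_4$ if some $j$-symmetric $h\in\Hh(D_2,\R^d)$ satisfies
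\[
\frac1{|B_1^+|}\int_{B_1^+}|(u_{x,\rho})^e-h^e|^{\gamma_0}\,d\by\le\eta .
\]
The stratum $\mathcal S^k_{\eta,r}(u)$ is the set of $x\in D_4$ for which there is no $\rho\in[r,1]$ such that $u$ is $(k+1,\eta)$-symmetric on $D_\rho(x)$.
\end{definition}

Our first lemma concerns an arbitrary measurable set $A\subset D_1$ of positive volume. Let $\mu$ be the uniform probability measure on $A$. For $\xi\in\R^m$ and $t>0$ put
\[
g_t(\xi)=(2\pi t)^{-m/2}e^{-|\xi|^2/2t},\qquad p_t=g_t*\mu,\qquad
d\nu_{\xi,t}(x)=\frac{g_t(\xi-x)}{p_t(\xi)}\,d\mu(x).
\]
Let $\Sigma(\xi,t)$ be the covariance matrix of the probability measure $\nu_{\xi,t}$, and let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be its eigenvalues.

\begin{lemma}[Entropy bound]\label{lem:entropy}
For $0\le k\le m-1$ and $0<r<1/2$,
\[
\Vol(A)\le C(m)\,r^{m-k}\exp\bigg(m\int_{r^2}^{1/4}\!\int_{\R^m}\lambda_{k+1}\,p_t\,d\xi\,\frac{dt}{t^2}\bigg).
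\]
\end{lemma}

\begin{proof}
Write $p=p_t$, $f=-\log p$ and $\Phi(t)=\int fp\,d\xi$. Since $p\le1/\Vol(A)$, we have $\Phi(t)\ge\log\Vol(A)$ for all $t$. Since $A\subset D_1$, we have $\Phi(1/4)\le C(m)$. Differentiating under the integral sign gives
\begin{equation}\label{eq:hess}
\nabla^2f=t^{-1}I-t^{-2}\Sigma .
\end{equation}

Because $\mu$ has compact support, $f$ and its derivatives grow at most polynomially in $\xi$ and $p$ has Gaussian decay, locally uniformly in $t>0$. So for any polynomial $\psi$ in $f$ and its derivatives, the equations $\partial_tp=\frac12\Delta p$ and $\nabla p=-p\nabla f$ give
\[
\frac d{dt}\int\psi p=\int\big(\partial_t\psi+\tfrac12\Delta\psi\big)p,\qquad
\int(\Delta\psi)p=\int(\nabla\psi\cdot\nabla f)p .
\]
Also $\partial_tf=\frac12(\Delta f-|\nabla f|^2)$. Taking $\psi=f$ yields $2\Phi'=\int|\nabla f|^2p\ge0$. Taking $\psi=|\nabla f|^2$ and using Bochner's identity yields
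\[
2\Phi''=\int\big(\nabla f\cdot\nabla\Delta f-\tfrac12\Delta|\nabla f|^2\big)p=-\int|\nabla^2f|^2p\le0 .
\]

By Taylor's formula at $1/4$ and the signs of $\Phi'$ and $\Phi''$, for $0<\tau<r^2$,
\[
\log\Vol(A)\le\Phi(\tau)\le\Phi(1/4)+\int_{r^2}^{1/4}(t-\tau)\,\Phi''(t)\,dt .
\]
Let $\tau\to0$. By \eqref{eq:hess},
\[
t^2|\nabla^2f|^2\ge\sum_{i>k}\Big(1-\frac{\lambda_i}t\Big)^2\ge(m-k)\Big(1-\frac{2\lambda_{k+1}}t\Big),
\]
so that $t\Phi''\le-\frac{m-k}{2t}+\frac m{t^2}\int\lambda_{k+1}p$. The first term integrates to $(m-k)\log(2r)$, and the lemma follows.
\end{proof}

The monotonicity formula bounds the exponent in this estimate.

\begin{proposition}\label{prop:vol}
Let $u\in\Hh_\Lambda(D_4,N)$ be stationary, $0\le k\le m-1$, $c\in(0,1)$, $r>0$ and $S\subset D_2$. Suppose that
\begin{equation}\label{eq:nondeg}
G_u^{k+1}(x,\rho)\ge c\qquad\text{whenever }x\in S\text{ and }r/c\le\rho\le1/2 .
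\end{equation}
Then $\Vol(T_r(S)\cap D_1)\le C(m,s,N,\Lambda,c)\,r^{m-k}$.
\end{proposition}

\begin{proof}
We may assume that $r/c<1/2$ and that the open set $A=T_r(S)\cap D_1$ is nonempty. Fix $\xi\in\R^m$ and $t=\rho^2$ with $r/c\le\rho\le1/2$. Let $e_1,\dots,e_m$ be orthonormal eigenvectors of $\Sigma(\xi,t)$ for $\lambda_1,\dots,\lambda_m$, and let $L$ be the span of $e_1,\dots,e_{k+1}$.

For fixed $\by$, the map $x\mapsto R_xu(\by)$ is affine, with linear part $-\sum_i(x\cdot e_i)\,\partial_{e_i}u^e(\by)$. Its second moment is at least its variance, so
\begin{equation}\label{eq:var}
\int|R_xu(\by)|^2\,d\nu_{\xi,t}(x)\ge\sum_i\lambda_i|\partial_{e_i}u^e(\by)|^2\ge\lambda_{k+1}|\nabla_Lu^e(\by)|^2 .
\end{equation}

Choose $x_0\in S$ with $|x_0-\xi|\le\dist(\xi,S)+\rho$. Every $x\in A$ satisfies $\dist(\xi,S)\le|x-\xi|+\rho$, hence $|x-x_0|\le2|x-\xi|+2\rho$. On $Q_\rho(x_0)$ we therefore have $z>\rho$ and $|\by-\bx|\le2|x-\xi|+5\rho$, which gives
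\[
\rho^{-m-1}\int_{Q_\rho(x_0)}|R_xu|^2\,d\by\le\Big(5+\frac{2|x-\xi|}\rho\Big)^{m+3}W_u(x,\rho).
\]
Integrating \eqref{eq:var} over $Q_\rho(x_0)$ and using \eqref{eq:nondeg} at $x_0$, we obtain
\[
\frac{c\,\lambda_{k+1}(\xi,t)}t\le\int\Big(5+\frac{2|x-\xi|}\rho\Big)^{m+3}W_u(x,\rho)\,d\nu_{\xi,t}(x).
\]

Multiply by $p_t(\xi)$ and integrate in $\xi$. Since $p_t(\xi)\,d\nu_{\xi,t}(x)=g_t(\xi-x)\,d\mu(x)$, the weight integrates to a Gaussian moment that depends only on $m$. Now integrate against $dt/t=2\,d\rho/\rho$ and use \eqref{eq:dini}:
\[
c\int_{(r/c)^2}^{1/4}\int_{\R^m}\lambda_{k+1}\,p_t\,d\xi\,\frac{dt}{t^2}
\le C\int_A\int_0^{1/2}W_u(x,\rho)\,\frac{d\rho}\rho\,d\mu(x)\le C .
\]
Lemma \ref{lem:entropy}, with $r/c$ in place of $r$, completes the proof.
\end{proof}

If \eqref{eq:nondeg} fails, then $u$ is almost symmetric at a smaller scale.

\begin{lemma}[Blow-up]\label{lem:blow}
Let $u_i\in\Hh_\Lambda(D_4,N)$ be stationary, $x_i\in D_2$, $r_i>0$, $0<\rho_i\le1/2$ and $0\le j\le m$. Suppose that $r_i/\rho_i\to0$ and $G^j_{u_i}(x_i,\rho_i)\to0$. Along a subsequence there are $\sigma_i\to0$ with $\sigma_i/r_i\to\infty$ such that $w_i=(u_i)_{x_i,\sigma_i}$ converges a.e.\ in $\R^m$ to a $j$-symmetric map $h\in\Hh(D_4,N)$.
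\end{lemma}

\begin{proof}
Closed balls of $L^\infty(\R^m,\R^d)$ are compact and metrizable in the weak$^*$ topology. We may thus assume that $v_i=(u_i)_{x_i,\rho_i}\to v$ weakly$^*$, and that the subspaces attaining $G^j_{u_i}(x_i,\rho_i)$ converge to some $L$. By Fatou's lemma, $\nabla_Lv^e=0$ on $Q_1(0)$, hence everywhere by analyticity. Fatou's lemma and \eqref{eq:dini} also give $\int_0^1W_v(0,\tau)\,d\tau/\tau<\infty$.

Choose $\tau_n\to0$ such that $W_v(0,\tau_n)\to0$ and $v_{0,\tau_n}$ has a weak$^*$ limit $h$. Then $\nabla_Lh^e=0$ and, by Fatou's lemma, $W_h(0,1)=0$. So $\by\cdot\nabla h^e$ vanishes on a slab, hence everywhere. Letting $z\to0$ shows that $h$ has a $j$-symmetric representative.

For each $n$ choose $i_n>i_{n-1}$ so large that $r_{i_n}/\rho_{i_n}\le\tau_n/n$ and $(v_{i_n})_{0,\tau_n}$ is within weak$^*$ distance $1/n$ of $v_{0,\tau_n}$. With $\sigma_{i_n}=\tau_n\rho_{i_n}$ we get $w_{i_n}\to h$ weakly$^*$. By \eqref{eq:morrey} and the compact embedding $H^s(D_R)\subset L^2(D_R)$, a further subsequence converges a.e.\ in $\R^m$. Fatou's lemma then gives $h\in\Hh(D_4,N)$.
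\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Points outside $D_2$ do not affect $T_r(\mathcal S^k_{\eta,r}(u))\cap D_1$. By Proposition \ref{prop:vol}, it suffices to find $c=c(m,s,N,\Lambda,\eta)$ such that \eqref{eq:nondeg} holds for $S=\mathcal S^k_{\eta,r}(u)\cap D_2$.

If $c=1/i$ fails for every $i$, we obtain sequences as in Lemma \ref{lem:blow}, with $j=k+1$ and $x_i\in\mathcal S^k_{\eta,r_i}(u_i)$. By dominated convergence, $w_i^e\to h^e$ in $L^{\gamma_0}(B_1^+)$. For large $i$, the map $u_i$ is therefore $(k+1,\eta)$-symmetric on $D_{\sigma_i}(x_i)$, and $r_i\le\sigma_i\le1$. This contradicts $x_i\in\mathcal S^k_{\eta,r_i}(u_i)$.
\end{proof}

\section{Proof of Theorems \ref{thm:int} and \ref{thm:scale}}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Put $k=m-\ell\ge-1$. We claim that \eqref{eq:nondeg} holds for $S=\mathcal B_r(u)\cap D_2$, with some $c=c(m,s,d,\Lambda)$.

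Otherwise Lemma \ref{lem:blow} applies with $j=k+1$ to maps $u_i$ satisfying $(H_\ell)$ and points $x_i$ with $r_{u_i}(x_i)<r_i$. By \eqref{eq:morrey} and Theorem \ref{thm:MPS}(2), the limit $h$ satisfies $(H_\ell)$ in $D_4$. It is homogeneous about every point of a $(k+1)$-dimensional subspace. By Theorem \ref{thm:known} it is continuous near one of these points, so it is constant. Theorem \ref{thm:MPS}(2) now gives $\Theta_{w_i}(0,1)\to0$. By Theorem \ref{thm:MPS}(1), $r_{u_i}(x_i)\ge\kappa\sigma_i>r_i$ for large $i$. This contradiction proves the claim.

If $k\ge0$, Proposition \ref{prop:vol} gives the volume bound. If $k=-1$, then $G^0_u=0$, so the claim says that $S$ is empty for $r\le c/2$, and the bound holds again. Finally, $\sing(u)\subset\mathcal B_r(u)$ for every $r$. The statement on Minkowski dimension follows by applying the volume bound to rescalings of $u$ about points of $D_4$.
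\end{proof}

Theorem \ref{thm:known} was used only to see that a $(k+1)$-symmetric limit is constant. For $\ell=2$ and $s\ge1/2$ this is just the fact that a jump across a hyperplane has infinite energy. In the other cases it comes from the Liouville theorems of \cite{MSY} and \cite{MP}, on which \cite{HXZ1} relies as well.

\begin{proof}[Proof of Theorem \ref{thm:int}]
By Theorem \ref{thm:scale}, $\Vol(\{r_u<r\}\cap D_1)\le Cr^\ell$ for $0<r<1$. Since $|\nabla u|\le1/r_u$, for $p<\ell$ we get
\[
\int_{D_1}|\nabla u|^p\le\int_{D_1}r_u^{-p}\le\Vol(D_1)+Cp\int_0^1r^{\ell-p-1}\,dr\le C(m,s,d,\Lambda,p).\qedhere
\]
\end{proof}

\end{document}
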